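\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=22.5 true cm, totalwidth=16 true cm]{geometry}
\usepackage{hyperref}

\title{Short proofs of the structure theorems for affine difference algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\s}{\sigma}
\newcommand{\f}{\phi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sdim}{\sigma\text{-}\dim}
\newcommand{\spec}{\operatorname{Spec}}
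\newcommand{\red}{\mathrm{red}}
\newcommand{\tw}[1]{{}^{#1}\!}

\begin{document}

\begin{abstract}
Wibmer proved that a strongly connected affine difference algebraic group has a subnormal series with almost-simple quotients, that these quotients are unique up to isogeny, and that the almost-simple groups are, up to isogeny, the almost-simple algebraic groups. We give short proofs of these theorems, in every characteristic, from basic facts about affine group schemes. The two main observations are that the strong identity component can be written down explicitly, and that the required isogeny is induced by any almost-simple quotient of the underlying group scheme.
\end{abstract}

\maketitle

\section*{Introduction}

An affine difference algebraic group, or \emph{$\s$-algebraic group}, is a matrix group cut out by polynomial equations in the matrix entries and their transforms under an endomorphism $\s$. Its \emph{$\s$-dimension} counts the degrees of freedom that the equations leave. For instance, reading the equations of an algebraic group $\G$ over $k$ as difference equations gives a $\s$-algebraic group $[\s]_k\G$ of $\s$-dimension $\dim(\G)$.

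A $\s$-algebraic group of positive $\s$-dimension is \emph{strongly connected} if its proper $\s$-closed subgroups all have smaller $\s$-dimension. It is \emph{almost-simple} if, in addition, the normal ones among them have $\s$-dimension zero. An \emph{isogeny} between strongly connected groups is a quotient map whose kernel has $\s$-dimension zero, and two such groups are \emph{isogenous} if both receive an isogeny from a third.

Let $k$ be an algebraically closed field of any characteristic, with an automorphism $\s$. Under this hypothesis Wibmer proved the following two theorems \cite[Theorems 7.13 and 8.13]{Wib21}.

\begin{theoremA}
Every strongly connected $\s$-algebraic group $G$ has a subnormal series
$$G=G_0\supseteq G_1\supseteq\cdots\supseteq G_n=1$$
of $\s$-closed subgroups in which $G_i$ is strongly connected and $G_i/G_{i+1}$ is almost-simple for all $i<n$. Any two such series have the same length and, after reordering, isogenous quotients.
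\end{theoremA}

\begin{theoremB}
For a strongly connected $\s$-algebraic group to be almost-simple, it is necessary and sufficient that it be isogenous to $[\s]_k\cS$ for an almost-simple algebraic group $\cS$.
\end{theoremB}

Here $\mathbb{G}_a$ and $\mathbb{G}_m$ count as almost-simple algebraic groups. The aim of this article is to give much shorter proofs of both theorems. We assume only standard facts about affine group schemes, and we prove everything that we need about $\s$-algebraic groups.

Theorem A has antecedents for algebraic groups \cite{Ros56} and for differential algebraic groups \cite{CS11}. McGrath \cite{McG26} recently extended it to several commuting endomorphisms, along the route of \cite{Wib21}; we do not treat that extension. We know of no other proofs of Theorems A and B. Our argument departs from \cite{Wib21} in three places.

\begin{itemize}
\item \emph{Existence in Theorem A.} The difficulty is to show that the strong identity component $H^{so}$ of a normal subgroup $H$ is again normal. In \cite[Sections 2 and 6]{Wib21} this rests on a dimension theorem for intersections, several notions of reducedness, the group of connected components, and descent from a large difference field. We show instead that
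$$H^{so}=\Sigma^j\big((H\cap U_r)^o_\red\big)$$
for suitable $r$ and $j$. Here $H$ is viewed as a group scheme of sequences, $\Sigma$ is the shift, and $U_r$ consists of the sequences whose first $r$ terms are trivial. Existence, integrality and normality of $H^{so}$ all come out of this one construction.

\item \emph{Uniqueness in Theorem A.} We read off the permutation and the isogenies from the $\s$-dimensions of the intersections of the two series. This dispenses with products of subgroups, the butterfly lemma, Schreier refinement and the transitivity of isogeny.

\item \emph{Theorem B.} In \cite[Section 8.2]{Wib21} the isogeny is found by minimizing over a class of morphisms $G\to[\s]_k\G$ subject to conditions on the kernel and on the Zariski closures, and most of the work goes into modifying a morphism without leaving this class. We show that no search is needed: \emph{every} almost-simple algebraic quotient $\cS$ of the underlying group scheme of a strongly connected group $G$ gives a quotient map $G\to[\s]_k\cS$. The lemma behind this also yields the converse implication, without the structure theory of semisimple or commutative groups.
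\end{itemize}

Several ingredients are taken from earlier work. The groups $F_i$ on which all our arguments rely are the follower groups of the theory of group shifts \cite{Kit87,Wib22b}. For $\s$-closed subgroups they appear in \cite[Section 3]{Wib22a}; we also use them for subgroups that are not $\s$-closed. Our proof of Proposition \ref{prop: quotient} is the known one \cite[Proposition 3.11]{Wib21}, merged with the proof that a group shift has finite type, and the induction in the existence part of Theorem A is that of \cite{Wib21}. The formula for $H^{so}$ is in the spirit of the relation between the nub and the contraction group of an automorphism \cite{Wil14}. Recovering the Jordan-H\"older permutation from intersections is classical for flags; see \cite{Abe91}. Finally, Lemma \ref{lemma: key} is a Goursat-type argument. For $N=H$ and $\cS$ non-commutative, it is a coarse form of the description of Zariski dense subgroups in \cite[Proposition 7.10]{CHP02} and, in characteristic zero, \cite[Theorems A.20 and A.25]{DHW17}.

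Section 1 fixes the language and introduces follower groups. Section 2 treats quotients, and Section 3 the strong identity component. Theorems A and B are proved in Sections 4 and 5, independently of each other.

\section{Notation and preliminaries}

Except in Remark \ref{rem: base field}, $k$ is an algebraically closed field and $\s$ is an automorphism of $k$.

\subsection{Group schemes}

Group schemes are affine and over $k$. An \emph{algebraic group} is a group scheme of finite type, possibly non-reduced. \emph{Subgroup} means closed subgroup scheme, and kernels, images, preimages and intersections are scheme-theoretic. A \emph{quotient map} is a morphism that is injective on coordinate rings. A group scheme is \emph{integral} if its coordinate ring is a domain; for an algebraic group this means smooth and connected. We use the following textbook facts, often without comment. See \cite[Chapters 14--16]{Wat79}, \cite[Chapter III, \S 3]{DG70} and \cite[Chapters 1 and 5]{Mil17}.

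\begin{itemize}
\item[(G1)] Every normal subgroup $N$ of a group scheme $G$ is the kernel of a quotient map $G\to G/N$, and every morphism that kills $N$ factors uniquely through it. A morphism $\f\colon G\to H$ induces an isomorphism $G/\ker(\f)\simeq\f(G)$ and maps normal subgroups of $G$ to normal subgroups of $\f(G)$. Image and preimage are inverse bijections between the subgroups of $G$ containing $\ker(\f)$ and the subgroups of $\f(G)$.
\item[(G2)] In an algebraic group $\G$, descending chains of subgroups stabilize, and $\dim(\G)=\dim(\N)+\dim(\G/\N)$ for $\N\unlhd\G$. If $\G$ is integral, its proper subgroups have smaller dimension.
\item[(G3)] The reduced identity component $\G^o_\red$ of an algebraic group $\G$ is its largest integral subgroup and has the same dimension as $\G$. By (G2), a quotient map $\G\to\cH$ therefore restricts to a quotient map $\G^o_\red\to\cH^o_\red$. If $\G$ is reduced and $\N\unlhd\G$, then $\N^o_\red\unlhd\G$, because $\G(k)$ normalizes $\N^o_\red$ and is schematically dense in $\G$.
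\end{itemize}

An algebraic group is \emph{almost-simple} if it is non-trivial and integral and its proper normal subgroups have dimension zero.

\subsection{Difference algebraic groups}

A \emph{$\s$-algebraic group} is a group scheme $G$ with a ring endomorphism $\s$ of its coordinate ring $k\{G\}$, subject to the following conditions: $\s$ extends the given automorphism of $k$, it commutes with the Hopf algebra structure maps, and $k\{G\}$ is generated as a $k$-algebra by finitely many elements and their transforms under the powers of $\s$. Morphisms are required to commute with $\s$. A subgroup is \emph{$\s$-closed} if its ideal is stable under $\s$. Kernels, images, preimages and intersections formed from such morphisms and subgroups are again $\s$-closed.

In \cite{Wib21} a $\s$-algebraic group is the functor that $k\{G\}$ represents on $k$-$\s$-algebras, which is the same thing by the Yoneda lemma. Normality of a $\s$-closed subgroup $N$ has the same meaning in both languages, since it can be tested on the universal point, with values in $k\{G\}\otimes_k k\{N\}$.

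Put $\Sigma=\spec(\s)\colon G\to G$, and write $\tw{\s}G$ for the base change of $G$ along $\s\colon k\to k$. Then $\Sigma$ is a morphism of group schemes $G\to\tw{\s}G$ followed by the projection $\tw{\s}G\to G$. As $\s$ is bijective on $k$, this projection is an isomorphism of schemes. It matches the subgroups of $\tw{\s}G$ with those of $G$ and preserves dimension and normality. So we may handle $\Sigma$ like an endomorphism: the image $\Sigma(P)$ of a subgroup $P$ is a subgroup, it is integral if $P$ is, and $P\unlhd Q$ implies $\Sigma(P)\unlhd\Sigma(Q)$. A subgroup $P$ is $\s$-closed exactly when $\Sigma(P)\subseteq P$, and $\Sigma(G)=G$ means that $\s$ is injective on $k\{G\}$.

An algebraic group $\G$ gives rise to the $\s$-algebraic group
$$[\s]_k\G=\G\times\tw{\s}\G\times\tw{\s^2}\G\times\cdots,$$
whose map to $\tw{\s}([\s]_k\G)$ is the shift $(g_0,g_1,\ldots)\mapsto(g_1,g_2,\ldots)$. Let $p\colon[\s]_k\G\to\G$ be the projection to $g_0$. If $G$ is a $\s$-algebraic group, a morphism of group schemes $f\colon G\to\G$ \emph{induces} a unique morphism $\f\colon G\to[\s]_k\G$ of $\s$-algebraic groups with $p\f=f$. Its coordinates are given by $p\Sigma^i\f=f\Sigma^i$.

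A finite subset of $k\{G\}$ lies in a finitely generated Hopf subalgebra $A$ \cite[Section 3.3]{Wat79}. If we start from a subset whose transforms generate $k\{G\}$ and take $\G=\spec(A)$, then $\f$ is a closed embedding. Hence every $\s$-algebraic group is a $\s$-closed subgroup of some $[\s]_k\G$.

\subsection{Follower groups and the $\s$-dimension}

Let $P$ be a subgroup of $[\s]_k\G$, not necessarily $\s$-closed. We write $P[i]$ for its image in $\G\times\cdots\times\tw{\s^i}\G$, and set $P[-1]=1$. Then $P$ is the inverse limit of the $P[i]$, and its coordinate ring is the union of theirs. Let $U_i\unlhd[\s]_k\G$ be defined by $g_0=\cdots=g_{i-1}=1$, so that $U_0=[\s]_k\G$.

\begin{defi}
For $i\geq0$, the \emph{$i$-th follower group} of $P$ is $F_i(P)=p\Sigma^i(P\cap U_i)\subseteq\G$.
\end{defi}

Up to twist, $F_i(P)$ consists of the entries that can follow $i$ initial ones. Precisely, (G1) gives
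\begin{equation}\label{eq: kernel}
\ker\big(P[i]\to P[i-1]\big)=1\times\cdots\times1\times\tw{\s^i}F_i(P),
\end{equation}
and so $\dim F_i(P)=\dim P[i]-\dim P[i-1]$.

\begin{lemma}\label{lemma: follower}
Let $P\subseteq Q$ be subgroups of $[\s]_k\G$.
\begin{enumerate}
\item We have $F_i(P)\subseteq F_i(Q)$ and $F_{i+1}(P)\subseteq F_i(\Sigma(P))$.
\item If $Q$ is integral and $\dim F_i(P)=\dim F_i(Q)$ for all $i$, then $P=Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definition, because $\Sigma(U_{i+1})\subseteq U_i$. In (ii), the subgroup $P[i]$ of the integral algebraic group $Q[i]$ has full dimension by \eqref{eq: kernel}. So $P[i]=Q[i]$ for all $i$.
\end{proof}

For a $\s$-closed subgroup $G$ of $[\s]_k\G$, part (i) gives a descending chain $F_0(G)\supseteq F_1(G)\supseteq\cdots$, which stabilizes by (G2). The \emph{$\s$-dimension} of $G$ is
\begin{equation}\label{eq: sdim}
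\sdim(G)=\lim_{i\to\infty}\frac{\dim G[i]}{i+1}=\min_{i\geq0}\,\dim F_i(G).
\end{equation}
It does not depend on the embedding. Indeed, the subalgebra $k[G[i]]$ of $k\{G\}$ is generated by the $\s^j(k[G[0]])$ with $j\leq i$. If $G[i]'$ refers to a second embedding, then $k[G[0]']\subseteq k[G[c]]$ for some $c$. Hence $k[G[i]']\subseteq k[G[i+c]]$ and $\dim G[i]'\leq\dim G[i+c]$ for all $i$, and the roles of the two embeddings can be exchanged.

The terms \emph{strongly connected}, \emph{almost-simple}, \emph{isogeny} and \emph{isogenous} now have the meaning given in the introduction.

\section{Quotients}

This section shows that quotients are again $\s$-algebraic and that the $\s$-dimension is additive.

\begin{prop}\label{prop: quotient}
Let $N$ be a normal $\s$-closed subgroup of a $\s$-algebraic group $G$. Then $G/N$ is a $\s$-algebraic group, $G\to G/N$ is a morphism of $\s$-algebraic groups, and
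$\sdim(G/N)=\sdim(G)-\sdim(N)$.
\end{prop}
\begin{proof}
Embed $G$ in some $[\s]_k\G$ and choose $r$ such that $F_i(N)=F_r(N)$ for all $i\geq r$. Put $\cH=G[r]/N[r]$ and let $\f\colon G\to[\s]_k\cH$ be induced by $G\to\cH$. The $j$-th coordinate of $\f(g)$ is the class of $(g_j,\ldots,g_{j+r})$ modulo $\tw{\s^j}(N[r])$. So $\f$ yields quotient maps $G[r+i]\to\f(G)[i]$, whose kernels $M_i$ contain $N[r+i]$.

We show by induction that $M_i=N[r+i]$, which is clear for $i=0$. For $i\geq1$, forgetting the last coordinate maps $M_i$ into $M_{i-1}=N[r+i-1]$, and it maps $N[r+i]$ onto this group. It is thus enough to see that $N[r+i]$ contains the kernel of $M_i\to M_{i-1}$. A point of this kernel, with values in any $k$-algebra, has the form $(1,\ldots,1,g)$, and its last $r+1$ coordinates form a point of $\tw{\s^i}(N[r])$. By \eqref{eq: kernel}, $g$ lies in $\tw{\s^{r+i}}F_r(N)=\tw{\s^{r+i}}F_{r+i}(N)$. By \eqref{eq: kernel} again, the point lies in $N[r+i]$.

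It follows that $\ker(\f)=N$, so $G/N$ is identified with the $\s$-algebraic group $\f(G)$. Moreover $\dim\f(G)[i]=\dim G[r+i]-\dim N[r+i]$. Divide by $i+1$ and let $i\to\infty$.
\end{proof}

The endomorphism $\s$ of $k\{G/N\}$ is the restriction of that of $k\{G\}$. So the factorizations and isomorphisms in (G1) respect $\s$, and every morphism $\f\colon G\to H$ of $\s$-algebraic groups satisfies
\begin{equation}\label{eq: additive}
\sdim(G)=\sdim(\ker(\f))+\sdim(\f(G)).
\end{equation}

\begin{cor}\label{cor: quotient}
Let $\f\colon G\to H$ be a quotient map of $\s$-algebraic groups, with $G$ strongly connected and $H\neq1$.
\begin{enumerate}
\item The group $H$ is strongly connected.
\item If $\f$ is an isogeny and one of $G$, $H$ is almost-simple, then so is the other.
\end{enumerate}
\end{cor}
\begin{proof}
(i) For a proper $\s$-closed subgroup $H'$ of $H$, the preimage $\f^{-1}(H')$ is proper in $G$, so it has smaller $\s$-dimension. Subtracting $\sdim(\ker(\f))$ gives $\sdim(H')<\sdim(H)$. The case $H'=1$ shows that $\sdim(H)>0$.

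(ii) By \eqref{eq: additive}, taking images and preimages under $\f$ preserves $\s$-dimension. So the set of $\s$-dimensions of normal $\s$-closed subgroups is the same for $G$ and for $H$. A strongly connected group is almost-simple exactly when this set has two elements.
\end{proof}

\section{The strong identity component}

We now construct the smallest $\s$-closed subgroup of full $\s$-dimension. The idea is to solve a similar problem among all subgroups first, and then to shift the solution until it becomes $\s$-closed.

\begin{prop}\label{prop: so}
Let $H$ be a $\s$-algebraic group.
\begin{enumerate}
\item There is a smallest $\s$-closed subgroup $H^{so}$ of $H$ with $\sdim(H^{so})=\sdim(H)$. It is integral and satisfies $\Sigma(H^{so})=H^{so}$.
\item If $H$ is a normal $\s$-closed subgroup of a reduced $\s$-algebraic group $G$ with $\Sigma(G)=G$, then $H^{so}$ is normal in $G$.
\end{enumerate}
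\end{prop}
\begin{proof}
Embed $H$, or in case (ii) $G$, in some $[\s]_k\G$. Put $d=\sdim(H)$ and choose $r$ such that $\dim F_i(H)=d$ for all $i\geq r$. Call a subgroup $Q$ of $H$ \emph{large} if $\dim F_i(Q)=d$ for all $i\geq r$. By \eqref{eq: sdim}, a $\s$-closed subgroup of $H$ is large if and only if it has $\s$-dimension $d$. If $Q$ is large, then so is $\Sigma(Q)$, because $F_{i+1}(Q)\subseteq F_i(\Sigma(Q))\subseteq F_i(H)$.

For a large subgroup $Q$ set
$$Q'=(Q\cap U_r)^o_\red:=\varprojlim_i\,\big((Q\cap U_r)[i]\big)^o_\red.$$
By (G3) the transition maps are quotient maps, so $Q'[i]$ is the $i$-th term of this system. Hence $Q'$ is an integral subgroup of $Q$, and $\dim F_i(Q')=\dim F_i(Q\cap U_r)$ equals $0$ for $i<r$ and $d$ for $i\geq r$. These numbers do not depend on $Q$. Since $Q'\subseteq H'$, Lemma \ref{lemma: follower}~(ii) gives $Q'=H'$. Thus $P=H'$ is the smallest large subgroup of $H$.

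In particular $P\subseteq\Sigma(P)$, and we obtain a chain
$$P\subseteq\Sigma(P)\subseteq\Sigma^2(P)\subseteq\cdots$$
of large integral subgroups. Along this chain, $\dim F_i$ is constant for $i\geq r$, and it is non-decreasing and at most $\dim(\G)$ for each of the finitely many $i<r$. By Lemma \ref{lemma: follower}~(ii), some member $L=\Sigma^j(P)$ satisfies $\Sigma(L)=L$. So $L$ is $\s$-closed and large. Every $\s$-closed large subgroup contains $P$, and therefore $L$. This proves (i), with $H^{so}=L$.

In case (ii), $H\cap U_r$ is normal in $G$, so $(H\cap U_r)[i]$ is normal in the reduced group $G[i]$. By (G3), $P[i]\unlhd G[i]$ for all $i$. Hence $P\unlhd G$, and $L=\Sigma^j(P)$ is normal in $\Sigma^j(G)=G$.
\end{proof}

The group $H^{so}$ is the \emph{strong identity component} of $H$. It is strongly connected if $\sdim(H)>0$, and trivial otherwise. A strongly connected group is its own strong identity component, so we obtain:

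\begin{cor}\label{cor: integral}
A strongly connected $\s$-algebraic group $G$ is integral, and $\Sigma(G)=G$. \qed
\end{cor}

\begin{rem}
Our definition of an almost-simple group is the one in the introduction of \cite{Wib21}. In \cite[Definition 7.10]{Wib21}, strong connectedness is replaced by the requirement that $\sdim(G)>0$ and that $G$ be \emph{perfectly $\s$-reduced}, that is, $\s^{a_1}(f)\cdots\s^{a_s}(f)\neq0$ whenever $0\neq f\in k\{G\}$. The two definitions agree. A strongly connected group is perfectly $\s$-reduced by Corollary \ref{cor: integral}. Conversely, a group $G$ that is almost-simple in the second sense is reduced with $\Sigma(G)=G$. So $G^{so}$ is a normal subgroup of positive $\s$-dimension, and $G^{so}=G$.
\end{rem}

\section{The Jordan-H\"older theorem}

We can now prove Theorem A.

\begin{theo}\label{theo: JH}
A strongly connected $\s$-algebraic group $G$ has $\s$-closed subgroups
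$$G=G_0\unrhd G_1\unrhd\cdots\unrhd G_n=1$$
with $G_i$ strongly connected and $G_i/G_{i+1}$ almost-simple for all $i<n$. Given a second series $G=H_0\unrhd\cdots\unrhd H_m=1$ of this kind, there is a bijection $\pi\colon\{0,\ldots,n-1\}\to\{0,\ldots,m-1\}$ such that $G_i/G_{i+1}$ is isogenous to $H_{\pi(i)}/H_{\pi(i)+1}$ for all $i<n$.
\end{theo}
\begin{proof}
\emph{Existence.} Let $N$ be a proper normal $\s$-closed subgroup of $G$ whose $\s$-dimension is as large as possible, and put $G_1=N^{so}$. By Corollary \ref{cor: integral} and Proposition \ref{prop: so}~(ii), $G_1$ is normal in $G$. By Corollary \ref{cor: quotient}, $G/G_1$ is strongly connected. If $M$ is a proper normal $\s$-closed subgroup of $G/G_1$, its preimage in $G$ is proper and normal, of $\s$-dimension $\sdim(M)+\sdim(N)$. The choice of $N$ forces $\sdim(M)=0$, so $G/G_1$ is almost-simple. The group $G_1$ is either trivial or strongly connected of smaller $\s$-dimension than $G$, and we finish by induction.

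\medskip

\emph{Uniqueness.} Put $A_i=G_i/G_{i+1}$, $B_j=H_j/H_{j+1}$ and $d(i,j)=\sdim(G_i\cap H_j)$. Fix $i<n$. As $j$ runs from $0$ to $m$, the images of the groups $G_i\cap H_j$ in $A_i$ form a subnormal series from $A_i$ down to $1$. Let $\pi(i)<m$ be the last $j$ for which the image is $A_i$. The next image is a proper normal $\s$-closed subgroup of $A_i$, so it and all later ones have $\s$-dimension zero. By \eqref{eq: additive},
\begin{equation}\label{eq: rows}
d(i,j)-d(i+1,j)=\begin{cases}\sdim(A_i)&\text{if } j\leq\pi(i),\\ 0&\text{if } j>\pi(i).\end{cases}
\end{equation}
Likewise, for $j<m$, let $\rho(j)<n$ be the last $i$ for which $G_i\cap H_j$ maps onto $B_j$. Then
\begin{equation}\label{eq: columns}
d(i,j)-d(i,j+1)=\begin{cases}\sdim(B_j)&\text{if } i\leq\rho(j),\\ 0&\text{if } i>\rho(j).\end{cases}
\end{equation}
For $i<n$ and $j<m$, consider the number
$$d(i,j)-d(i+1,j)-d(i,j+1)+d(i+1,j+1).$$
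By \eqref{eq: rows}, it is $\sdim(A_i)>0$ if $j=\pi(i)$, and zero otherwise. By \eqref{eq: columns}, it is $\sdim(B_j)>0$ if $i=\rho(j)$, and zero otherwise. Therefore $\pi$ and $\rho$ are inverse bijections, and $\sdim(A_i)=\sdim(B_{\pi(i)})$.

Let $j=\pi(i)$ and let $D$ be the image of $G_i\cap H_j\to A_i\times B_j$. The kernel of this morphism is $G_{i+1}\cap H_{j+1}$. Applying \eqref{eq: additive}, \eqref{eq: rows} and \eqref{eq: columns} in turn, we find
$$\sdim(D)=d(i,j)-d(i+1,j+1)=d(i,j)-d(i,j+1)=\sdim(B_j)=\sdim(A_i).$$
The projections of $D$ to $A_i$ and $B_j$ are quotient maps, so their kernels have $\s$-dimension zero. The images of $D^{so}$ in $A_i$ and $B_j$ thus have full $\s$-dimension. As $A_i$ and $B_j$ are strongly connected, $D^{so}\to A_i$ and $D^{so}\to B_j$ are isogenies.
\end{proof}

\begin{rem}\label{rem: base field}
It is noted in \cite[Remark 7.14]{Wib21} that uniqueness holds over any field $k$ with an endomorphism. Our proof gives this too, since apart from (G1) it uses only Proposition \ref{prop: quotient} and the existence of $D^{so}$. Choose a difference field extension $K$ of $k$ that is algebraically closed and on which $\s$ is bijective. Quotients and $\s$-dimension are compatible with base change to $K$, and finite generation as a difference algebra descends, so Proposition \ref{prop: quotient} holds over $k$. The intersection of all $\s$-closed subgroups of $D$ of full $\s$-dimension contains $(D_K)^{so}$ after base change. So it has full $\s$-dimension and serves as $D^{so}$.
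\end{rem}

\section{Almost-simple difference algebraic groups}

Both implications of Theorem B come from the following lemma.

\begin{lemma}\label{lemma: key}
Let $\cS$ be an almost-simple algebraic group and let $H$ be a $\s$-closed subgroup of $[\s]_k\cS$ with $p(H)=\cS$ and $\Sigma(H)=H$. If $N$ is a normal $\s$-closed subgroup of $H$ with $\sdim(N)>0$, then $N=[\s]_k\cS$.
\end{lemma}
\begin{proof}
Since $N\cap U_i$ is normal in $H$, the group $F_i(N)=p\Sigma^i(N\cap U_i)$ is normal in $p\Sigma^i(H)=\cS$. It has positive dimension by \eqref{eq: sdim}, so $F_i(N)=\cS$ for all $i$. The group $[\s]_k\cS$ is integral and all its follower groups equal $\cS$. Now apply Lemma \ref{lemma: follower}~(ii).
\end{proof}

\begin{prop}\label{prop: full shift}
If $\cS$ is an almost-simple algebraic group, then $[\s]_k\cS$ is almost-simple.
\end{prop}
\begin{proof}
By \eqref{eq: sdim}, $[\s]_k\cS$ has $\s$-dimension $\dim(\cS)>0$, and in a $\s$-closed subgroup of this $\s$-dimension all follower groups have dimension $\dim(\cS)$. Such a subgroup is the whole group by Lemma \ref{lemma: follower}~(ii). So $[\s]_k\cS$ is strongly connected, and Lemma \ref{lemma: key} with $H=[\s]_k\cS$ shows that it is almost-simple.
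\end{proof}

\begin{prop}\label{prop: onto}
Let $G$ be a strongly connected $\s$-algebraic group. There is a quotient map of group schemes from $G$ to an almost-simple algebraic group $\cS$. For every such map, the induced morphism $\f\colon G\to[\s]_k\cS$ is a quotient map.
\end{prop}
\begin{proof}
The group scheme $G$ has non-trivial algebraic quotients, since it is the inverse limit of the $G[i]$. Let $\cS$ be one of least dimension. It is integral by Corollary \ref{cor: integral}. If $\N$ is a proper normal subgroup of $\cS$, then $\cS/\N$ is another non-trivial quotient of $G$, so $\dim(\N)=0$. Thus $\cS$ is almost-simple.

Now let $G\to\cS$ be any quotient map to an almost-simple algebraic group, and put $H=\f(G)$. Then $p(H)=\cS$, and $\Sigma(H)=\f(\Sigma(G))=H$ by Corollary \ref{cor: integral}. As $H\neq1$, Corollary \ref{cor: quotient}~(i) gives $\sdim(H)>0$. Lemma \ref{lemma: key} with $N=H$ shows that $H=[\s]_k\cS$.
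\end{proof}

Theorem B follows, together with its sharper form \cite[Corollary 8.12]{Wib21}.

\begin{theo}
For a strongly connected $\s$-algebraic group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is almost-simple.
\item There is an isogeny $G\to[\s]_k\cS$ for some almost-simple algebraic group $\cS$.
\item $G$ is isogenous to $[\s]_k\cS$ for some almost-simple algebraic group $\cS$.
\end{enumerate}
\end{theo}
\begin{proof}
The kernel of the quotient map $\f$ of Proposition \ref{prop: onto} is a proper normal $\s$-closed subgroup of $G$. If (i) holds, it has $\s$-dimension zero, which gives (ii). Clearly (ii) implies (iii). If (iii) holds, there are isogenies from a strongly connected group to $[\s]_k\cS$ and to $G$. Proposition \ref{prop: full shift} and two applications of Corollary \ref{cor: quotient}~(ii) then give (i).
\end{proof}

\begin{thebibliography}{DHW17}

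\bibitem[Abe91]{Abe91}
H.~Abels, \emph{The gallery distance of flags}, Order \textbf{8} (1991), 77--92.

\bibitem[CS11]{CS11}
P.~J. Cassidy and M.~F. Singer, \emph{A Jordan-H\"older theorem for differential algebraic groups}, J. Algebra \textbf{328} (2011), 190--217.

\bibitem[CHP02]{CHP02}
Z.~Chatzidakis, E.~Hrushovski and Y.~Peterzil, \emph{Model theory of difference fields, II: Periodic ideals and the trichotomy in all characteristics}, Proc. London Math. Soc. (3) \textbf{85} (2002), 257--311.

\bibitem[DG70]{DG70}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem[DHW17]{DHW17}
L.~Di Vizio, C.~Hardouin and M.~Wibmer, \emph{Difference algebraic relations among solutions of linear differential equations}, J. Inst. Math. Jussieu \textbf{16} (2017), 59--119.

\bibitem[Kit87]{Kit87}
B.~Kitchens, \emph{Expansive dynamics on zero-dimensional groups}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 249--261.

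\bibitem[McG26]{McG26}
O.~McGrath, \emph{A Jordan-H\"older theorem for affine partial difference algebraic groups}, arXiv:2612.29070.

\bibitem[Mil17]{Mil17}
J.~S. Milne, \emph{Algebraic groups. The theory of group schemes of finite type over a field}, Cambridge University Press, 2017.

\bibitem[Ros56]{Ros56}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Wat79]{Wat79}
W.~C. Waterhouse, \emph{Introduction to affine group schemes}, Springer, 1979.

\bibitem[Wib21]{Wib21}
M.~Wibmer, \emph{Almost-simple affine difference algebraic groups}, Math. Z. \textbf{299} (2021). arXiv:2007.07137, whose numbering we follow.

\bibitem[Wib22a]{Wib22a}
M.~Wibmer, \emph{Finiteness properties of affine difference algebraic groups}, Int. Math. Res. Not. IMRN (2022). arXiv:1405.6603.

\bibitem[Wib22b]{Wib22b}
M.~Wibmer, \emph{Expansive dynamics on profinite groups}, Fund. Math. \textbf{256} (2022). arXiv:2008.00755.

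\bibitem[Wil14]{Wil14}
G.~A. Willis, \emph{The nub of an automorphism of a totally disconnected, locally compact group}, Ergodic Theory Dynam. Systems \textbf{34} (2014). arXiv:1112.4239.

\end{thebibliography}

\end{document}
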